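\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sect}[2]{\section*{\normalsize\bfseries #1. #2}%
\setcounter{section}{#1}\setcounter{theorem}{0}\setcounter{equation}{0}}
\newcommand{\sub}[1]{\medskip\noindent\textbf{#1.}}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Y}{\mathrm Y}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\bi}{{\bar\imath}}
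\newcommand{\bj}{{\bar\jmath}}
\newcommand{\Et}{\widetilde E}
\newcommand{\Tt}{\widetilde T}

\begin{document}

\title{Cyclic vectors and irreducible representations of Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{0}{Introduction}

Let $\Y(\gl_n)$ be the Yangian of the complex Lie algebra $\gl_n$. Every
exterior power of $\CC^n$ carries a one-parameter family of actions of
$\Y(\gl_n)$, and the resulting modules are called \emph{fundamental}.
Drinfeld \cite{D} labelled the irreducible finite-dimensional modules by
sequences of polynomials. A module with given polynomials can be obtained by
taking a suitably ordered tensor product of fundamental modules, and then the
image of an intertwining operator which reverses the order of the factors.
This construction is due to Cherednik \cite{Ch} and to Akasaka and Kashiwara
\cite{AK}, who worked with quantum affine algebras; see also Chari \cite{C}.

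For $\g_n=\fso_n$ or $\g_n=\fsp_n$, Olshanski \cite{O} introduced the twisted
Yangian $\Y(\g_n)$, a coideal subalgebra of $\Y(\gl_n)$. Its irreducible
finite-dimensional modules were classified by Molev \cite{M}. Khoroshkin and
Nazarov \cite{KN} extended the above construction to $\Y(\g_n)$ by using Howe
duality, Mickelsson algebras and the generalized Harish-Chandra isomorphism of
\cite{KNV}. Khoroshkin, Nazarov and Papi \cite{KNP} then showed that for both
kinds of Yangians a single dominance condition on the parameters suffices.
Under this condition the normalized intertwining operator has no pole and can
be written down explicitly. Its image is irreducible, apart from one
orthogonal case where it has two summands. In \cite{KNP} the absence of poles
is proved by expanding fused products of Yang $R$-matrices and following the
cancellations, while the irreducibility is reduced to the results of
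\cite{KN}.

The aim of this article is to prove both assertions directly. They are stated
in Section~1 as Theorems \ref{A} and \ref{B}. In Subsections 2.2 to 2.4 we
write the intertwining operator as a product of functions of quadratic Casimir
operators. No factor has a pole under the dominance condition, so there is
nothing to cancel. In Section~3 we show that the tensor product is generated
by its highest vector, with the exception just mentioned. For this we append a
second copy of the last tensor factor and apply the same intertwining
operators. The irreducibility then follows by transposition. We use no result
of \cite{KN,KNP,KNV}, nor the Yang--Baxter equation. Beyond the definitions of
the Yangians, we need only the textbook facts about classical Lie algebras
which are listed in Subsection~2.2. Our formulas describe the same operators
as those of \cite{KNP}, but in terms of projectors instead of permutations and
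contractions.

Several of the ideas are known. Proposition \ref{rank} is an instance of the
tensor product graph method of Kulish, Reshetikhin and Sklyanin \cite{KRS} and
MacKay \cite{Ma1}. Its boundary version is due to Delius, MacKay and Short
\cite{DMS}, and the boundary eigenvalues that we need appear in \cite{Ma2}. We
include a short proof. Factorization into operators of rank one also underlies
the Zhelobenko operators of \cite{KN}, and it is noted in \cite{KNP} that these
give another route to regularity. The passage from cyclicity to irreducibility
follows \cite{AK}. Taking a copy of a module as the auxiliary space is a device
of Kitanine, Maillet and Terras \cite{KMT} and of Nazarov and Tarasov
\cite{NT}; for related uses of $R$-matrices see \cite{H,KKKO}. The work closest
to our Section~3 is that of Mudrov \cite{Mu}, who applied this device to
$\Y(\g_n)$ at generic values of the parameters. Generic results for other
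coideal subalgebras can be found in \cite{ALPV,AV}. What we add is a cyclicity
argument for $\Y(\g_n)$ which works at every dominant value.

\sect{1}{Yangians and their modules}

\noindent\textbf{1.1.}
The algebra $\Y(\gl_n)$ is generated by the coefficients of the series
$T_{ij}(x)=\delta_{ij}+\sum_{r\ge1}T_{ij}^{(r)}x^{-r}$ with $1\le i,j\le n$,
subject to the relations
\begin{equation}\label{rtt}
(x-y)\,[T_{ij}(x),T_{kl}(y)]=T_{kj}(x)\,T_{il}(y)-T_{kj}(y)\,T_{il}(x).
\end{equation}
The elements $T^{(1)}_{ij}$ span a copy of $\gl_n$. We collect the series into
a matrix $T(x)$, and form tensor products of modules by using the
comultiplication $T_{ij}(x)\mapsto\sum_r T_{ir}(x)\ot T_{rj}(x)$.

Write $\La^k$ for the $k$th exterior power of $\CC^n$. It has the monomial
basis $e_\Omega$ indexed by the $k$-element subsets
$\Omega\subset\{1,\dots,n\}$. The letter $\ph$ will denote the vector
$e_1\wedge\dots\wedge e_k$, and also any tensor product of such vectors. Let
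$E$ be the $n\times n$ matrix whose $ij$ entry is the matrix unit
$E_{ij}\in\gl_n$ acting on $\La^k$. For $t\in\CC$ the fundamental module
$\Phi^k_t$ is the space $\La^k$ with the action $T(x)\mapsto1+E/(x-t)$.

An irreducible module has monic \emph{Drinfeld polynomials}
$P_1,\dots,P_{n-1}$ if it contains a non-zero vector which is annihilated by
all $T_{ij}(x)$ with $i<j$, and on which the $T_{ii}(x)$ have eigenvalues
$\alpha_i(x)$ such that
\begin{equation}\label{drin}
\alpha_i(x)/\alpha_{i+1}(x)=P_i(x+\tfrac12)/P_i(x-\tfrac12).
\end{equation}

\sub{1.2}
We keep the parameters of \cite{KNP}. Fix
$\nu_1,\dots,\nu_m\in\{1,\dots,n-1\}$ and let $\mu\in\CC^m$ vary. Put
$\la_a=\mu_a+\nu_a$ and $\rho_a=(m+1)/2-a$. With $t_a=\mu_a+\rho_a+\frac12$
consider the modules
\begin{equation}\label{W}
W=\Phi^{\nu_1}_{t_1}\ot\dots\ot\Phi^{\nu_m}_{t_m}
\qquad\text{and}\qquad
W^\vee=\Phi^{\nu_m}_{t_m}\ot\dots\ot\Phi^{\nu_1}_{t_1}.
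\end{equation}
Write $\la'_a=\la_a+\rho_a$. The weight $\la+\rho$ is \emph{dominant} if
\begin{equation}\label{dom1}
\la'_a-\la'_b\ne-1,-2,\dots\quad\text{for all}\quad a<b.
\end{equation}
This holds in particular when $\mu$ is \emph{generic}, that is when
$\mu_a-\mu_b\notin\ZZ$ for $a\ne b$.

\begin{theorem}\label{A}
For generic $\mu$ there is a unique $\Y(\gl_n)$-intertwining operator
$I(\mu):W\to W^\vee$ with $\ph\mapsto\ph$, and every other intertwining
operator is a multiple of it. It is the rational function of $\mu$ given by
\eqref{IJ}. Whenever $\la+\rho$ is dominant, this function is regular, and the
image of $I(\mu)$ is an irreducible module with the Drinfeld polynomials
\begin{equation}\label{P}
P_i(x)=\prod_{\nu_a=i}(x-\mu_a-\rho_a).
\end{equation}
\end{theorem}

This combines \cite[Theorem 1.1]{KNP} with its extensions in Subsections 2.5
and 2.8 of that work.

\sub{1.3}
Now let $\g_n=\fso_n$ or $\g_n=\fsp_n$, and let $l$ be the integer part of
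$n/2$. Write $\bi=n+1-i$. Let $\theta_i=-1$ when $\g_n=\fsp_n$ and $i>l$, and
let $\theta_i=1$ in all other cases. For any $n\times n$ matrix $X$ put
$\widetilde X_{ij}=\theta_i\theta_jX_{\bj\,\bi}$. We choose the basis of
$\CC^n$ so that $\g_n=\{X\in\gl_n:\widetilde X=-X\}$.

Denote by $\sigma$ the involutive automorphism $T(x)\mapsto\Tt(-x)$ of
$\Y(\gl_n)$, and by $V^\sigma$ the pullback of a module $V$ through $\sigma$.
The subalgebra $\Y(\g_n)\subset\Y(\gl_n)$ is generated by the coefficients
$S^{(r)}_{ij}$ of the entries of $S(x)=\Tt(-x)\,T(x)$. The elements
$S^{(1)}_{ij}$ span a copy of $\g_n$. If $U$ is a $\Y(\g_n)$-module and $V$ is
a $\Y(\gl_n)$-module, then $U\ot V$ is a $\Y(\g_n)$-module where
\begin{equation}\label{coid}
S(x)\mapsto\Tt_V(-x)\,S_U(x)\,T_V(x).
\end{equation}
The subscripts show the tensor factors on which the entries of the matrices
act.

An irreducible $\Y(\g_n)$-module \emph{has the polynomials} $Q_1,\dots,Q_l$,
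assumed monic, if it contains a non-zero vector which is annihilated by all
$S_{ij}(x)$ with $i<j$, and on which the $S_{ii}(x)$ with $i>n/2$ have
eigenvalues $\beta_i(x)$ such that
\begin{equation}\label{mol}
\beta_{n-i}(x)/\beta_{n-i+1}(x)=Q_i(x+\tfrac12)/Q_i(x-\tfrac12)
\quad\text{for}\quad i=1,\dots,l.
\end{equation}
If $n=2l$ then $\beta_l(x)$ here stands for $\beta_{l+1}(-x)$. For
$\g_n=\fso_{2l}$ let $g\in\mathrm O_n$ be the transposition of $e_l$ and
$e_{l+1}$. In this case the same polynomials are also assigned to the pullback
of the module through the automorphism $S_{ij}(x)\mapsto S_{g(i)g(j)}(x)$.
This is the parametrization of \cite[Chapter~4]{M} in the form used in
\cite{KN,KNP}.

\sub{1.4}
For $\Y(\g_n)$ put $\la_a=\mu_a+\nu_a-n/2$. Put $\rho_a=-a$ in the symplectic
case and $\rho_a=1-a$ in the orthogonal case. Define $t_a$, $\la'_a$ and $W$ by
the same formulas as before, but now let
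\[
W^\vee=(\Phi^{\nu_1}_{t_1})^\sigma\ot\dots\ot(\Phi^{\nu_m}_{t_m})^\sigma.
\]
The weight $\la+\rho$ is \emph{dominant} if in addition to \eqref{dom1} we have
\begin{equation}\label{dom2}
\la'_a+\la'_b\ne1,2,\dots\ \ \text{for}\ \ a<b,
\qquad\text{and}\qquad
\la'_a\ne1,2,\dots\ \ \text{if}\ \ \g_n=\fsp_n.
\end{equation}
This holds when $\mu$ is \emph{generic}, which now means that
$\mu_a\pm\mu_b\notin\ZZ$ for $a\ne b$ and $2\mu_a\notin\ZZ$ for all $a$. By the
\emph{split case} we mean that $\g_n=\fso_{2l}$ and there is an index $a$ with
$\nu_a=l$ and $\mu_a+\rho_a=0$.

\begin{theorem}\label{B}
For generic $\mu$ there is a unique $\Y(\g_n)$-intertwining operator
$J(\mu):W\to W^\vee$ with $\ph\mapsto\ph$, and every other intertwining
operator is a multiple of it. It is the rational function of $\mu$ given by
\eqref{IJ}. Whenever $\la+\rho$ is dominant, this function is regular. The
image of $J(\mu)$ is then irreducible, except that in the split case it is a
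direct sum of two non-equivalent irreducible modules. All these irreducible
modules have the polynomials
\begin{equation}\label{Q}
Q_i(x)=\prod_{\nu_a=i}(x+\mu_a+\rho_a)\prod_{\nu_a=n-i}(x-\mu_a-\rho_a).
\end{equation}
\end{theorem}

This combines \cite[Theorem 1.2]{KNP} with its extensions in Subsections 3.3
and 3.7 of that work. The requirement $\nu_a=l$ is omitted from the statement
there, but it is needed: for $m=\nu_1=1$ and $n=4$ the module $W$ is
irreducible already over $\fso_4$. With this requirement the split case is the
case $Q_l(0)=0$ singled out in \cite[Subsection 1.5]{KNP}.

We will prove the two theorems together, writing $\cY$ for either $\Y(\gl_n)$
or $\Y(\g_n)$.

\sect{2}{Intertwining operators}

\noindent\textbf{2.1.}
We begin with a change of parameters. Let $\xi_i$ and $\partial_i$ be the
operators of left multiplication by $e_i$ and of left derivation on the
exterior algebra of $\CC^n$. Then $E_{ij}=\xi_i\partial_j$. The sum
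$\sum_r\partial_r\xi_r$ equals $n-k+1$ on $\La^{k-1}$, so $E^2=(n-k+1)E$ on
$\La^k$. Therefore the square of the matrix $A=E-(n-k+1)/2$ is a scalar. For
$0<k<n$ and $c\in\CC$ let $V(k,c)$ be the space $\La^k$ with the action
$T(x)\mapsto x^{-1}L(x)$, where
\begin{equation}\label{L}
L(x)=x+\tfrac n4-c+A=x-t+E,\qquad t=c+\tfrac12-\tfrac k2+\tfrac n4.
\end{equation}
This differs from the action on $\Phi^k_t$ by the scalar factor $(x-t)/x$. Such
factors affect neither the submodules nor the ratios \eqref{drin} and
\eqref{mol}. They multiply the generating matrix of $\cY$ by the same series on
$W$ and on $W^\vee$. So from now on we replace $\Phi^{\nu_a}_{t_a}$ in both
modules by
\[
V_a=V(\nu_a,c_a)\quad\text{where}\quad c_a=\mu_a+\rho_a+\nu_a/2-n/4.
\]

On $V(k,c)^\sigma$ the matrix $x\,T(x)$ acts as
$L^\sigma(x)=x-(1-t)+(1-\Et)$. The $ij$ entry of $1-\Et$ is
$\xi'_i\partial'_j$, where $\xi'_i=\theta_i\partial_\bi$ and
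$\partial'_i=\theta_i\xi_\bi$. These operators satisfy the same anticommutation
relations as $\xi_i$ and $\partial_i$, with the vector
$e_1\wedge\dots\wedge e_n$ in the role of~$1$. Applying
$\xi'_1\cdots\xi'_{n-k}$ to that vector gives $\pm\,e_1\wedge\dots\wedge e_k$.
Hence there is an isomorphism
\begin{equation}\label{hodge}
V(k,c)^\sigma\cong V(n-k,-c),\qquad\ph\mapsto\ph,
\end{equation}
given by a linear map independent of $c$. We use it as an identification.

The matrix $h=\operatorname{diag}(n-1,n-3,\dots,1-n)$ belongs to $\g_n$, and
hence to $\cY$. It acts in the natural way on any tensor product of the modules
$V(k,c)$ and $V(k,c)^\sigma$. The eigenspace for its largest eigenvalue there
is spanned by $\ph$.

\sub{2.2}
We will treat the following two situations at once.
\begin{itemize}
\item[(R)] Take any $V_1=V(k_1,c_1)$ and $V_2=V(k_2,c_2)$. Put
$M=\La^{k_1}\ot\La^{k_2}$ and $\fa=\gl_n$.
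\item[(K)] Take $V_2=V(k_2,c_2)$ and $V_1=V_2^\sigma$, so that $k_1=n-k_2$ and
$c_1=-c_2$. Let $M=\La^{k_2}$ be their common underlying space, and put
$\fa=\g_n$.
\end{itemize}
In both cases the matrices $L_r(x)=x+n/4-c_r+A_r$ of the two modules have
entries in $\operatorname{End}M$. Up to the factor $x^{-2}$, the products
$L_1(x)L_2(x)$ and $L_2(x)L_1(x)$ give the actions of $T(x)$ on $V_1\ot V_2$
and $V_2\ot V_1$ in case (R). They give the actions of $S(x)$ on $V_2$ and
$V_2^\sigma$ in case (K). Put
\[
z=c_1-c_2,\qquad p=\max(k_1,k_2),\qquad q=\min(k_1,k_2),\qquad d=(p-q)/2.
\]

Let $C$ be the Casimir element of $\fa$, equal to $\sum E_{ij}E_{ji}$ in case
(R) and to $\frac12\sum(E_{ij}-\Et_{ij})(E_{ji}-\Et_{ji})$ in case (K). Let
$\omega_r$ be the weight $(1,\dots,1,0,\dots,0)$ with $r$ units. We need the
following classical facts, see for instance \cite{FH}.
\begin{itemize}
\item For $\fa=\gl_n$ the module $M$ is the direct sum of the irreducible
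modules $M_s$ of highest weights $\omega_{p+s}+\omega_{q-s}$, where
$0\le s\le\min(q,n-p)$. The eigenvalue of $C$ for the highest weight
$\omega_i+\omega_j$ with $i\ge j$ is $i(n+1-i)+j(n+3-j)$. Here we put
$d_s=d+s$.
\item For $\fa=\fsp_n$ the module $M$ is the direct sum of the irreducible
modules $M_s$ of highest weights $\omega_{q-2s}$, where $0\le 2s\le q$. The
eigenvalue of $C$ for $\omega_i$ is $i(n+2-i)$. Here we put $d_s=d+2s$.
\item For $\fa=\fso_n$ the module $M$ is irreducible over $\mathrm O_n$, so $C$
is a scalar on it. Here we put $M_0=M$. If $n=2l$ then
$\La^l=\La^+\oplus g\La^+$, where $\La^+$ is the $\fso_n$-submodule generated
by $\ph$.
\item The highest weight of any irreducible component of the $\fa$-module
$\gl_n\ot M_s$, with $M_s$ irreducible, differs from that of $M_s$ by a weight
of $\gl_n$.
\end{itemize}
In all cases $\ph\in M_0$, and the eigenvalues $C_s$ of $C$ on $M_s$ satisfy
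\begin{equation}\label{gap}
C_{s-1}-C_s=4d_s.
\end{equation}
Let $\pi_s=\prod_{r\ne s}(C-C_r)/(C_s-C_r)$ be the projector onto $M_s$, and
define
\begin{equation}\label{Bdef}
B=\sum_{s\ge0}\,b_s\,\pi_s\qquad\text{where}\qquad
b_s=\prod_{j=1}^s\frac{z-d_j}{z+d_j}.
\end{equation}
Thus $B\ph=\ph$, and $B=1$ if $\fa=\fso_n$.

\sub{2.3}
The next proposition provides all the intertwining operators that we need.

\begin{proposition}\label{rank}
If no denominator in \eqref{Bdef} is zero, then
$B\,L_1(x)L_2(x)=L_2(x)L_1(x)\,B$.
\end{proposition}

\begin{proof}
Put $F=A_1+A_2$ and $D=A_1-A_2$. Up to a scalar summand, $F$ is the matrix of
the generators $E_{ij}$ or $E_{ij}-\Et_{ij}$ of $\fa$ acting on $M$. Regard our
matrices as operators on $\CC^n\ot M$, and let $X\in\fa$ act on this space as
$-X^{\mathrm t}\ot1+1\ot X$. Both $A_1$ and $A_2$ commute with this action.
Under it the Casimir element acts as $C-2F$ plus a scalar, where $C$ now acts
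on $M$ alone. Hence
\[
[C,D]=2\,[F,D]=-4\,[A_1,A_2].
\]
Since $A_1^2$ and $A_2^2$ are scalars, $A_1A_2+A_2A_1$ differs from $F^2$ by a
scalar. Multiplying out now gives
\begin{equation}\label{prod}
\begin{aligned}
2\,L_1(x)L_2(x)&=G+zD-\tfrac14[C,D],\\
2\,L_2(x)L_1(x)&=G+zD+\tfrac14[C,D],
\end{aligned}
\end{equation}
where $G$ is a polynomial in $x$ and $F$. It commutes with $B$.

The entries of $D$ span a quotient of the $\fa$-module $\gl_n$. Every weight of
$\gl_n$ has at most two non-zero coordinates, while the highest weights of
$M_r$ and $M_s$ differ in $2|r-s|$ coordinates. So $\pi_rD\pi_s=0$ for
$|r-s|>1$. It remains to compare the blocks of
$B\,(zD-\frac14[C,D])$ and $(zD+\frac14[C,D])\,B$ with $|r-s|\le1$. The
diagonal blocks agree. By \eqref{gap}, for each of the two blocks linking
$M_{s-1}$ and $M_s$ the agreement follows from
$b_s(z+d_s)=b_{s-1}(z-d_s)$.
\end{proof}

In case (R), composing $B$ with the flip of the factors gives a
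$\Y(\gl_n)$-intertwining operator. In case (K), with $V=V_2$, the operator $B$
itself is $\Y(\g_n)$-intertwining. We denote these two operators by
\[
R(V_1,V_2):V_1\ot V_2\to V_2\ot V_1
\qquad\text{and}\qquad
K(V):V\to V^\sigma.
\]

\sub{2.4}
Return to the sequence $V_1,\dots,V_m$ and let $X=V(k,c)$ be one more module.
Define
\begin{align*}
I_m(X)&:V_1\ot\dots\ot V_m\ot X\to X\ot V_1\ot\dots\ot V_m,\\
J_m(X)&:V_1\ot\dots\ot V_m\ot X\to V_1\ot\dots\ot V_m\ot X^\sigma
\end{align*}
by $I_0(X)=1$ and $J_0(X)=K(X)$, together with the recursions
\begin{equation}\label{rec}
\begin{aligned}
I_m(X)&=I_{m-1}(X)\,R(V_m,X),\\
J_m(X)&=R(X^\sigma,V_m)\,J_{m-1}(X)\,R(V_m,X).
\end{aligned}
\end{equation}
Each operator is extended by the identity to the tensor factors which it does
not involve. Since $K(X)$ is applied to the leftmost factor, $J_m(X)$ is
$\Y(\g_n)$-intertwining by \eqref{coid}. Put
\begin{equation}\label{IJ}
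I(\mu)=I_1(V_2)\cdots I_{m-1}(V_m),\qquad
J(\mu)=J_0(V_1)\,J_1(V_2)\cdots J_{m-1}(V_m).
\end{equation}
These are intertwining operators $W\to W^\vee$ which map $\ph\mapsto\ph$ and
depend rationally on $\mu$. Their factors are listed in the next table, where
$a<b$. Only the first row occurs in $I(\mu)$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{factor}&z&2d&z+d\\ \hline
R(V_a,V_b)&c_a-c_b&|\nu_a-\nu_b|&\la'_a-\la'_b+\max(0,\nu_b-\nu_a)\\
R(V_b^\sigma,V_a)&-c_a-c_b&|\nu_a+\nu_b-n|&
-\la'_a-\la'_b+\max(0,\nu_a+\nu_b-n)\\
K(V_a)&-2c_a&|2\nu_a-n|&-2\la'_a+\max(0,2\nu_a-n)
\end{array}
\end{equation}

Call the sequence $V_1,\dots,V_m$ \emph{admissible} if $z+d\ne-1,-2,\dots$ for
all the factors $R$ and, when $\g_n=\fsp_n$, also $z+d\ne-2,-4,\dots$ for all
the factors $K$. Then no denominator in \eqref{Bdef} vanishes. If $\la+\rho$ is
dominant, the sequence is admissible by \eqref{dom1}, \eqref{dom2} and the last
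column of the table; recall that $n$ is even in the symplectic case. This
proves that the functions \eqref{IJ} are regular whenever $\la+\rho$ is
dominant.

\sub{2.5}
For the irreducibility we will need two more lemmas. When $\cY=\Y(\g_n)$ and
$n=2l$, let us call the module $V(l,0)$ \emph{special}. The split case occurs
exactly when $\g_n=\fso_n$ and some $V_a$ is special.

\begin{lemma}\label{zero}
{\rm(i)} For any $V=V(k,c)$ the operator $R(V,V)$ is the identity.

\noindent
{\rm(ii)} If $V$ is special, then $\Y(\fsp_n)\,\ph=V$ and
$\Y(\fso_n)\,\ph=\La^+$.
\end{lemma}

\begin{proof}
In both parts $z=d=0$. Note that $\pi_sD\pi_{s-1}\ne0$ for every component
$M_s$ with $s>0$. Otherwise $M_0+\dots+M_{s-1}$ would be stable under the
entries of $A_1$ and $A_2$, which together act irreducibly on $M$.

(i) The flip acts on each $M_s$ by a sign, fixes $\ph$ and anticommutes with
$D$. So the sign is $(-1)^s=b_s$, and the flip coincides with $B$.

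(ii) By \eqref{prod} the image of $\Y(\g_n)$ in $\operatorname{End}M$ is
generated by the entries of $F$ and $[C,D]$. For $\fso_n$ we have $[C,D]=0$.
For $\fsp_n$ we have $\pi_s[C,D]\pi_{s-1}\ne0$, so a submodule containing
$M_{s-1}$ also contains $M_s$.
\end{proof}

In case (R), for any operator $Z$ on $\La^{k_1}\ot\La^{k_2}$ define the
operator $\langle Z\rangle$ on $\La^{k_2}$ by
$Z(\ph\ot v)=\ph\ot\langle Z\rangle v+\cdots$, where the omitted terms have
other monomials in the first factor. Put $\Gamma=\langle B\rangle$.

\begin{lemma}\label{diag}
Let $z+d\ne-1,-2,\dots$ and put $s=q-|\Omega\cap\{1,\dots,k_1\}|$. Then
\[
\Gamma e_\Omega=e_\Omega\quad\text{if}\quad s=0,
\qquad\text{and}\qquad
\Gamma e_\Omega=\frac{z+d}{z+d+s}\;e_\Omega\quad\text{if}\quad s>0.
\]
\end{lemma}

\begin{proof}
The operator $\Gamma$ commutes with $\gl_{k_1}\oplus\gl_{n-k_1}$. So it
multiplies $e_\Omega$ by a scalar $\gamma_s$ depending only on $s$. We have
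$\gamma_0=1$ because $B\ph=\ph$.

Write $E'$ and $E$ for the matrices of generators of $\gl_n$ acting on the
first and on the second factor. Choose $x$ so that $L_2(x)=E$. Then
$L_1(x)=E'-u$ with $u=z+(k_2-k_1)/2$, and Proposition \ref{rank} gives
\[
B\,(E'-u)\,E=E\,(E'-u)\,B.
\]
Apply $\langle\ \rangle$ to the $ij$ entry of this equality, where
$i\le k_1<j$. On the left we use $E'_{ir}\ph=\delta_{ir}\ph$. On the right
$\langle E'_{rj}B\rangle=0$ for $r>k_1$. For $r\le k_1$ we have
$\langle E'_{rj}B\rangle=[\Gamma,E_{rj}]$, because $B$ commutes with
$E'_{rj}+E_{rj}$ and $E'_{rj}\ph=0$. For these $r$ the operator $E_{ir}$
commutes with $\Gamma$. Hence
\[
(1-u)\,\Gamma E_{ij}
=-u\,E_{ij}\Gamma+\Bigl[\,\Gamma,\sum_{r\le k_1}E_{ir}E_{rj}\Bigr].
\]
If $s>0$ then we can take $i\notin\Omega$ and $j\in\Omega$. The last sum equals
$\xi_i\,(\sum_{r\le k_1}\partial_r\xi_r)\,\partial_j$ and acts on $e_\Omega$ as
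$(k_1-q+s)E_{ij}$. Since $u+k_1-q=z+d$, we obtain
$(z+d+s)\,\gamma_s=(z+d+s-1)\,\gamma_{s-1}$, and the lemma follows.
\end{proof}

\sect{3}{Cyclic vectors}

\noindent\textbf{3.1.}
Throughout this section $U=\cY\ph$ is the submodule of $W=V_1\ot\dots\ot V_m$
generated by $\ph$. We start with two observations of a standard kind.

\begin{lemma}\label{far}
If $|c|$ is large enough, the $\cY$-module $U\ot V(k,c)$ is generated by
$\ph\ot\ph$.
\end{lemma}

\begin{proof}
With $t$ as in \eqref{L}, the generating matrix of $\cY$ acts on this module as
a scalar multiple of
\[
T_U(x)\Bigl(1+\frac E{x-t}\Bigr)
\qquad\text{or}\qquad
\Bigl(1-\frac{\Et}{x+t}\Bigr)S_U(x)\Bigl(1+\frac E{x-t}\Bigr).
\]
Fix $y\ne0$ and let $t\to\infty$. At $x=y$ this matrix tends to $T_U(y)$ or
$S_U(y)$. At $x=t+y$ it tends to $1+E/y$. As $y$ varies, the entries of these
limits generate $U\ot\La^k$ from $\ph\ot\ph$. Choose finitely many monomials in
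the entries which take $\ph\ot\ph$ to a basis. The same monomials give a basis
before the limit, once $|t|$ is large.
\end{proof}

\begin{lemma}\label{slice}
Let $W'$ be a $\cY$-module, $V$ a $\Y(\gl_n)$-module, and $N$ a $\cY$-submodule
of $W'\ot V$. Then $N'=\{w\in W':w\ot V\subset N\}$ is a submodule of $W'$.
\end{lemma}

\begin{proof}
Let $w\in N'$ and $v\in V$. By \eqref{coid} the vector $S^{(r)}_{ij}(w\ot v)$
equals $(S^{(r)}_{ij}w)\ot v$ plus terms which lie in $w\ot V$ or in the
subspaces $(S^{(r')}_{i'j'}w)\ot V$ with $r'<r$. So $S^{(r)}_{ij}w\in N'$ by
induction on $r$. The same argument applies to the generators $T^{(r)}_{ij}$.
\end{proof}

\sub{3.2}
Order $\CC$ lexicographically, by the real and then by the imaginary part. The
poles of \eqref{Bdef} lie at negative $z$, and the zeros of the $b_s$ lie at
positive $z$. Call the sequence $V_1,\dots,V_m$ \emph{ordered} if
$c_1\ge\dots\ge c_m$. For $\cY=\Y(\g_n)$ we also require that $0\ge c_1$ and
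that the special modules precede all the others.

\begin{proposition}\label{cyc}
For an ordered sequence we have $U=W$, except in the split case. In that case
$U=\La^+\ot V_2\ot\dots\ot V_m$.
\end{proposition}

\begin{proof}
We use induction on $m$. The case $m=0$ is trivial, and the case of a single
special module is Lemma \ref{zero}(ii). In all other cases write $V=V_m$ and
$W=W'\ot V$, and let $\ph'$ be the vector $\ph$ of $W'$. It suffices to prove
that
\begin{equation}\label{goal}
\ph'\ot V\subset U,
\end{equation}
because then $U=(\cY\ph')\ot V$ by Lemma \ref{slice}.

Take $X=V(\nu_m,c_m-\ep)$. For large $|\ep|$ the module $U\ot X$ is generated
by $\ph$, due to Lemma~\ref{far}. Since the operators \eqref{rec} map
$\ph\mapsto\ph$, we get
\begin{equation}\label{keep}
I_m(X)\,(U\ot X)\subset X\ot U
\qquad\text{or}\qquad
J_m(X)\,(U\ot X)\subset U\ot X^\sigma
\end{equation}
for $\Y(\gl_n)$ or $\Y(\g_n)$ respectively. The vector spaces here do not
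depend on $\ep$, and the operators are rational in $\ep$. They are regular at
$\ep=0$, because there all their factors have $z\ge0$. So \eqref{keep} holds
for their values and for their derivatives at $\ep=0$.

Take any $v\in V$ and put $w=\ph'\ot\ph\ot v\in U\ot X$. Let $\ep=0$. Then
$X=V$, and the rightmost factor in \eqref{rec} is the identity by Lemma
\ref{zero}(i). Therefore
\[
I_m(V)\,w=\ph\ot\ph'\ot v
\qquad\text{and}\qquad
J_m(V)\,w=\ph'\ot R(V^\sigma,V)(\ph\ot v).
\]
The first equality proves \eqref{goal} for $\Y(\gl_n)$. In the second one, take
the coefficient of $\ph$ in the last tensor factor. We get
$\ph'\ot\Gamma v\in U$, where $\Gamma$ corresponds to the pair $(V^\sigma,V)$.
For this pair $z=-2c_m\ge0$ and $d=|n/2-\nu_m|$. If $V$ is not special then
$z+d>0$. So $\Gamma$ is invertible by Lemma \ref{diag}, and \eqref{goal}
follows.

Suppose that $V$ is special, so that $m\ge2$. As the sequence is ordered, all
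the $V_a$ equal $V$. In this case we use the derivative. Under the
identification \eqref{hodge}, the two outer factors of $J_m(X)$ in \eqref{rec}
are one and the same operator on $\La^l\ot\La^l$, with $z=\ep$. By Lemma
\ref{zero}(i) it has the form $1+\ep H+\cdots$. The middle factor $J_{m-1}(X)$
fixes $w$ for all $\ep$. At $\ep=0$ it reduces to $K(V)$ acting on the first
tensor factor of $W'$, and so fixes every vector of $\ph'\ot V\ot V$. Hence
\[
\frac{\mathrm d}{\mathrm d\ep}\,J_m(X)\,w\,\Big|_{\ep=0}
=2\,\ph'\ot H(\ph\ot v).
\]
Let $v=e_\Omega\ne\ph$, so that $s>0$ in Lemma \ref{diag}. The derivative of
$\ep/(\ep+s)$ at zero is $1/s$. Taking the coefficient of $\ph$ in the last
factor now gives $(2/s)\,\ph'\ot e_\Omega\in U$. This proves \eqref{goal}.
\end{proof}

\sub{3.3}
Let us record how the element $g$ acts when $\g_n=\fso_{2l}$. On any of our
tensor products we have $g\,S_{ij}(x)\,g^{-1}=S_{g(i)g(j)}(x)$, so $g$ maps
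submodules to submodules. Further, the operators $R$ and the isomorphism
\eqref{hodge} commute with the action of $\mathrm{SL}_n$ which integrates that
of $\mathfrak{sl}_n\subset\Y(\gl_n)$. A scalar multiple of $g$ belongs to
$\mathrm{SL}_n$. It acts on both $V$ and $V^\sigma$ as a multiple of $g$,
because $\widetilde g^{\,-1}=g$. As $K=1$ here, all the maps that we use
commute with $g$ up to scalars.

\begin{corollary}\label{adm}
For an admissible sequence we have $W=U$, except in the split case. In that
case $W=U\oplus gU$.
\end{corollary}

\begin{proof}
For ordered sequences this follows from Proposition \ref{cyc}. We will reach an
ordered sequence by applying invertible operators $R$ and $K$, all of which
preserve $\ph$.

If $c_a<c_{a+1}$ then exchange $V_a$ and $V_{a+1}$ by means of
$R(V_a,V_{a+1})$. If $\cY=\Y(\g_n)$ and $c_1>0$ then replace $V_1$ with
$V_1^\sigma$ by means of $K(V_1)$. In either case the operator is defined by
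admissibility, and is invertible because it has $z<0$. In the table
\eqref{table} such a move replaces this one value of $z$ by $-z>0$. Otherwise
it only permutes the pairs $(z,d)$ among the factors $R$ and among the factors
$K$. So the new sequence is admissible and has fewer factors with $z<0$.

After finitely many moves we get $c_1\ge\dots\ge c_m$, and also $0\ge c_1$ for
$\Y(\g_n)$. The modules with $c_a=0$ can then be permuted at will, since $B$ is
invertible at $z=0$. In this way we put the special modules first. None of the
moves changes the number of special modules.
\end{proof}

In particular $W=U$ for generic $\mu$. Any intertwining operator $W\to W^\vee$
commutes with $h$, so it maps $\ph$ to a multiple of $\ph$. For generic $\mu$
it is determined by that multiple. This proves the uniqueness statements of
Theorems \ref{A} and \ref{B}.

\sub{3.4}
Let $\la+\rho$ be dominant. Identify $W^\vee$ with $W$ as a vector space, by
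reversing the order of factors in the case of $\Y(\gl_n)$. Up to a power of
$x$, the generating matrix of $\cY$ acts on $W$ and $W^\vee$ respectively as
\[
\begin{array}{ccll}
L_1\cdots L_m&\quad\text{and}\quad&L_m\cdots L_1
&\quad\text{for }\Y(\gl_n),\\[4pt]
L_m^\sigma\cdots L_1^\sigma\,L_1\cdots L_m&\quad\text{and}\quad&
L_m\cdots L_1\,L_1^\sigma\cdots L_m^\sigma&\quad\text{for }\Y(\g_n).
\end{array}
\]
Equip $W$ with the symmetric bilinear form for which the monomial basis is
orthonormal. The transpose of $E_{ij}$ is then $E_{ji}$, so all $L_a$ and
$L_a^\sigma$ are symmetric operators on $\CC^n\ot W$. Thus the two matrices in
each line above are transposes of each other; compare
\cite[Subsection~4.7]{KN}. It follows that taking orthogonal complements
exchanges the submodules of $W$ with those of $W^\vee$. Note also that a
submodule of $W$ or $W^\vee$ which does not contain $\ph$ is orthogonal to
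$\ph$. Indeed, it is stable under the diagonal operator $h$, and $\ph$ spans an
eigenspace of $h$.

Let $U^\vee=\cY\ph\subset W^\vee$ be the image of $U$ under the operator
\eqref{IJ}, and let $N$ be a proper submodule of $U^\vee$. Then $\ph\notin N$.
So the submodule $N^\perp\subset W$ contains $\ph$, and hence contains $U$.
Outside the split case $U=W$ by Corollary \ref{adm}. Thus $N=0$, and the image
$U^\vee$ of $W$ is irreducible.

In the split case the submodule $gU\subset W$ does not contain $\ph$. So
$(gU)^\perp$ contains $\ph$, and hence contains $U^\vee$. Now $N$ is orthogonal
to $U\oplus gU=W$, and again $U^\vee$ is irreducible. The image of $J(\mu)$ is
$U^\vee+gU^\vee$, where the second summand is irreducible as well. That summand
is the image of $gU$, so the largest eigenvalue of $h$ on $W$ does not occur in
it. Therefore the two summands are not equivalent, and their sum is direct.

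\sub{3.5}
It remains to find the polynomials of $U^\vee$. In the split case they also
serve for $gU^\vee$, by their definition. We can compute on the vector
$\ph\in W$. For $i<j$ both $T_{ij}(x)$ and $S_{ij}(x)$ raise the eigenvalues of
$h$, and so annihilate $\ph$. The same holds for the entries of each $L_a(x)$.
Hence $\ph$ is an eigenvector of $T_{ii}(x)$ with the eigenvalue
\[
\alpha_i(x)=x^{-m}\prod_{\nu_a\ge i}(x-t_a+1)\prod_{\nu_a<i}(x-t_a).
\]
This gives \eqref{drin} with the polynomials \eqref{P}, and completes the proof
of Theorem \ref{A}.

Now let $i>n/2$, so that $\bi\le i$. Consider the sum
\[
S_{ii}(x)\,\ph=\sum_{r=1}^n\theta_i\theta_r\,T_{\bar r\,\bi}(-x)\,T_{ri}(x)\,\ph.
\]
The terms with $r<i$ are zero. If $r>i$ then $\bar r<\bi\le i$, so both
$T_{\bar r\,\bi}$ and $T_{\bar r\,i}$ annihilate $\ph$. By \eqref{rtt} these
terms are zero too. Thus $\beta_i(x)=\alpha_\bi(-x)\,\alpha_i(x)$. For $n=2l$
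this formula also holds with $i=l$, by the convention made after \eqref{mol}.
Consequently
\[
\frac{\beta_{n-i}(x)}{\beta_{n-i+1}(x)}
=\frac{P_i(-x-\frac12)}{P_i(-x+\frac12)}\cdot
\frac{P_{n-i}(x+\frac12)}{P_{n-i}(x-\frac12)}
\quad\text{for}\quad i=1,\dots,l.
\]
So \eqref{mol} holds with the monic polynomials
$Q_i(x)=\pm\,P_i(-x)\,P_{n-i}(x)$. These are the polynomials \eqref{Q}, and the
proof of Theorem \ref{B} is complete.

\renewcommand\refname{{\normalsize\bfseries References}}
\begin{thebibliography}{KKKO}

\bibitem[AK]{AK}
T.~Akasaka and M.~Kashiwara,
\emph{Finite-dimensional representations of quantum affine algebras},
Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 839--867.

\bibitem[ALPV]{ALPV}
A.~Appel, J.-R.~Li, T.~Prze\'zdziecki and B.~Vlaar,
\emph{Quantum loop symmetric pairs and meromorphic abelian K-matrices},
arXiv:2611.17138.

\bibitem[AV]{AV}
A.~Appel and B.~Vlaar,
\emph{Trigonometric K-matrices for finite-dimensional representations of
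quantum affine algebras}, arXiv:2203.16503.

\bibitem[C]{C}
V.~Chari,
\emph{Braid group actions and tensor products},
Int. Math. Res. Notices (2002), 357--382.

\bibitem[Ch]{Ch}
I.~Cherednik,
\emph{A new interpretation of Gelfand--Tzetlin bases},
Duke Math. J. \textbf{54} (1987), 563--577.

\bibitem[DMS]{DMS}
G.~Delius, N.~MacKay and B.~Short,
\emph{Boundary remnant of Yangian symmetry and the structure of rational
reflection matrices}, Phys. Lett. \textbf{B522} (2001), 335--344.

\bibitem[D]{D}
V.~Drinfeld,
\emph{A new realization of Yangians and quantized affine algebras},
Soviet Math. Dokl. \textbf{36} (1988), 212--216.

\bibitem[FH]{FH}
W.~Fulton and J.~Harris,
\emph{Representation Theory: A First Course}, Springer, New York, 1991.

\bibitem[H]{H}
D.~Hernandez,
\emph{Cyclicity and R-matrices}, arXiv:1710.05756.

\bibitem[KKKO]{KKKO}
S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh,
\emph{Simplicity of heads and socles of tensor products},
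Compositio Math. \textbf{151} (2015), 377--396.

\bibitem[KN]{KN}
S.~Khoroshkin and M.~Nazarov,
\emph{Mickelsson algebras and representations of Yangians},
Trans. Amer. Math. Soc. \textbf{364} (2012), 1293--1367; arXiv:0912.1101.

\bibitem[KNP]{KNP}
S.~Khoroshkin, M.~Nazarov and P.~Papi,
\emph{Irreducible representations of Yangians},
J. Algebra \textbf{346} (2011), 189--226; arXiv:1105.5777.

\bibitem[KNV]{KNV}
S.~Khoroshkin, M.~Nazarov and E.~Vinberg,
\emph{A generalized Harish-Chandra isomorphism},
Adv. Math. \textbf{226} (2011), 1168--1180.

\bibitem[KMT]{KMT}
N.~Kitanine, J.-M.~Maillet and V.~Terras,
\emph{Form factors of the XXZ Heisenberg spin-$\frac12$ finite chain},
Nuclear Phys. \textbf{B554} (1999), 647--678.

\bibitem[KRS]{KRS}
P.~Kulish, N.~Reshetikhin and E.~Sklyanin,
\emph{Yang--Baxter equation and representation theory I},
Lett. Math. Phys. \textbf{5} (1981), 393--403.

\bibitem[Ma1]{Ma1}
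N.~MacKay,
\emph{Rational R-matrices in irreducible representations},
J. Phys. \textbf{A24} (1991), 4017--4026.

\bibitem[Ma2]{Ma2}
N.~MacKay,
\emph{Rational K-matrices and representations of twisted Yangians},
arXiv:math/0205155.

\bibitem[M]{M}
A.~Molev,
\emph{Yangians and Classical Lie Algebras},
Amer. Math. Soc., Providence, 2007.

\bibitem[Mu]{Mu}
A.~Mudrov,
\emph{Irreducibility of fusion modules over twisted Yangians at generic point},
arXiv:math/0612738.

\bibitem[NT]{NT}
M.~Nazarov and V.~Tarasov,
\emph{On irreducibility of tensor products of Yangian modules associated with
skew Young diagrams}, Duke Math. J. \textbf{112} (2002), 343--378.

\bibitem[O]{O}
G.~Olshanski,
\emph{Twisted Yangians and infinite-dimensional classical Lie algebras},
in: Quantum Groups, Lecture Notes in Math. \textbf{1510}, Springer, Berlin,
1992.

\end{thebibliography}

\end{document}
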